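\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{ithm}{Theorem}
\newtheorem*{icorol}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{The Uniform Boundedness Problem\\ for Alternating Matrix Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two finite sets of matrices such that every sequence from the first can be
interleaved with a sequence from the second so as to keep the products bounded.
Answering questions of Kozyakin, we show that already for $2\times2$ matrices the bound need
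not be uniform, and that a uniform bound need not extend to the tails of the products.
Both conclusions do hold in the presence of an invariant multicone.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cA$ be a finite set of square matrices.
If the products $A_n\cdots A_1$ stay bounded along every sequence in $\cA$,
then the whole semigroup generated by $\cA$ is bounded.
If they tend to zero along every sequence, then they do so at a uniform exponential rate.
These two facts are at the base of the stability theory of switched linear systems;
see \cite{DL}, \cite{BW}, and the references in \cite{K26}.

The situation changes when a second set of matrices is available to counteract the first.
Let $\cA\subset\R^{N\times M}$ and $\cB\subset\R^{M\times N}$ be finite and non-empty.
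We call a sequence $(A_n)_{n\ge1}$ in $\cA$ an \emph{input},
and a sequence $(B_n)_{n\ge1}$ in $\cB$ a \emph{response}.
Given one of each, we set
$$
P_{m,n}=A_nB_n\cdots A_{m+1}B_{m+1}\quad(0\le m\le n),\qquad P_n=P_{0,n},
$$
the empty product being the identity $I$.
The response may depend on the entire input.
Vectors are measured in the $\ell^1$ norm, and matrices in the associated operator norm.
There are now three natural notions of boundedness for the pair $(\cA,\cB)$:
\begin{itemize}
\item[(B)] every input has a response with $\sup_n\|P_n\|<\infty$;
\item[(U)] there is $K$ such that every input has a response with $\sup_n\|P_n\|\le K$;
\item[(T)] every input has a response with $\sup_{m\le n}\|P_{m,n}\|<\infty$.
\end{itemize}
One has (T)$\Rightarrow$(U)$\Rightarrow$(B), and the three notions coincide if $\cB=\{I\}$.

These products have been studied by Kozyakin.
He proved in \cite{K18} that the statement about convergence carries over:
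if every input has a response with $P_n\to0$, then there are $K$ and $\theta<1$ such that
every input has a response with $\|P_n\|\le K\theta^n$ for all $n$.
In \cite{K20} he asked whether (B) implies (U).
He established this \emph{uniform boundedness principle} in two cases:
for non-singular pairs (in the square case, pairs of sets of invertible matrices),
and for non-negative matrices without zero rows.
The best general result is in his recent paper \cite{K26}:
under (B), the bound is uniform over all inputs that begin with a suitable finite word.
That paper ends with two problems.
Problem~1 asks whether (B) implies (T).
Problem~2 asks whether a uniform bound for $\|P_n\|$ over the inputs with a given beginning
implies a uniform bound of the same kind for $\|P_{m,n}\|$.

In this work we answer all three questions in the negative.
The examples are explicit and the proofs are elementary.

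\medskip

The paper is arranged as follows.

Section~\ref{s.multicones} contains the positive results.
The main one shows that a cone condition restores the classical picture:

\begin{ithm}[\ref{t.multicone}]
If $(\cA,\cB)$ has a multicone, then \emph{(B)}, \emph{(U)} and \emph{(T)} are equivalent.
\end{ithm}

Section~\ref{s.two} deals with $2\times2$ matrices, where both implications already fail:

\begin{ithm}[\ref{t.BU}, \ref{t.UT}]
There is a pair of sets of non-negative integer $2\times2$ matrices which satisfies
\emph{(B)} but not \emph{(U)}.
There is a pair of sets of invertible rational $2\times2$ matrices which satisfies
\emph{(U)} but not \emph{(T)}.
\end{ithm}

This settles the matter for every size:

\begin{icorol}[\ref{c.sizes}]
Each of the implications \emph{(B)$\Rightarrow$(U)} and \emph{(U)$\Rightarrow$(T)}
holds for all pairs of size $(N,M)$ if and only if $\min(N,M)=1$.
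\end{icorol}

In Section~\ref{s.higher} we examine two ways in which one might hope to repair these implications.
The first is to impose both hypotheses of \cite{K20} at once.
Proposition~\ref{p.nonneg} shows that (T) may still fail.
The second is to accept a slowly growing bound in place of a uniform one. Let
$$
\Phi(n)=\max_{\text{inputs}}\ \min_{\text{responses}}\ \max_{k\le n}\|P_k\|.
$$
This function is non-decreasing, and it is bounded if (U) holds.
Under (B), the theorem of \cite{K18} applies to $(\lambda^{-1}\cA,\cB)$ for every $\lambda>1$,
and gives $\log\Phi(n)=o(n)$.
Proposition~\ref{p.growth} shows that little more can be said:
(B) is compatible with $\log\Phi(n)\ge cn/\log n$.

Some problems that remain open are collected in Section~\ref{s.questions}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multicones}\label{s.multicones}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

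We start with a result of \cite{K26}, whose short proof we include.

\begin{lemma}[Kozyakin]\label{l.baire}
If \emph{(B)} holds, then there are a finite word $u$ in $\cA$ and a constant $K$ such that
every input beginning with $u$ has a response with $\sup_n\|P_n\|\le K$.
Moreover, \emph{(T)} implies \emph{(U)}.
\end{lemma}

\begin{proof}
For each integer $K$, the pairs (input, response) with $\sup_n\|P_n\|\le K$ form a compact set
in the product topology.
Under (B), the projections of these sets cover the space of inputs.
By Baire's theorem, one of the projections contains a cylinder.

Under (T), the same argument applies with $\sup_{m\le n}\|P_{m,n}\|$ in place of $\sup_n\|P_n\|$.
Since any input can be placed after $u$, taking $m$ to be the length of $u$ gives (U).
\end{proof}

A non-empty set $\cC\subset\R^N\smallsetminus\{0\}$ is called a \emph{multicone} for $(\cA,\cB)$ if:
\begin{itemize}
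\item it is closed in $\R^N\smallsetminus\{0\}$ and invariant under multiplication by non-zero scalars;
\item it is disjoint from the kernel of some linear form $\ell$;
\item $AB(\cC)$ is contained in the interior of $\cC$, for all $A\in\cA$ and $B\in\cB$.
\end{itemize}
Multicones were introduced in \cite{ABY} for $\mathit{SL}(2,\R)$,
and in \cite{BG} for invertible matrices of any size.
Here we allow singular matrices.
For instance, a multicone exists if all the products $AB$ have positive entries.

\begin{thm}\label{t.multicone}
If $(\cA,\cB)$ has a multicone, then \emph{(B)}, \emph{(U)} and \emph{(T)} are equivalent.
\end{thm}

\subsection{Proof of Theorem~\ref{t.multicone}}

The following estimate is well known for invertible matrices; compare \cite{BM}.

\begin{lemma}\label{l.mult}
If $(\cA,\cB)$ has a multicone, then there is $\kappa\in(0,1]$ such that
$\|PQ\|\ge\kappa\|P\|\,\|Q\|$ whenever $P$ and $Q$ are products of matrices of the form $AB$.
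\end{lemma}

\begin{proof}
Rescaling $\ell$, we find $c\in(0,1]$ such that $c\|w\|\le|\ell(w)|\le\|w\|$ for $w\in\cC$.
Let $\cC'$ be the union of the sets $AB(\cC)$.
Its unit vectors form a compact subset of the interior of $\cC$.
So there is $\delta\in(0,1)$ such that $v+w\in\cC$ for all unit $v\in\cC'$ and all $w$ with $\|w\|\le\delta$.

Fix such a $v$.
The affine function $w\mapsto\ell(P(v+w))$ has no zero on the ball $\|w\|\le\delta$.
Hence $|\ell(Pw)|\le|\ell(Pv)|$ on that ball, and
$$
\|Pw\|\le\|P(v+w)\|+\|Pv\|\le 2c^{-1}|\ell(Pv)|+\|Pv\|\le3c^{-1}\|Pv\|.
$$
It follows that $\|Pv\|\ge\kappa_0\|P\|\,\|v\|$ for all $v\in\cC'$, where $\kappa_0=c\delta/3$.
Since $Q(\cC')\subset\cC'$, we get $\|PQv\|\ge\kappa_0^2\|P\|\,\|Q\|\,\|v\|$.
\end{proof}

\begin{proof}[Proof of the theorem]
Assume (B).
Let $u$ and $K$ be given by Lemma~\ref{l.baire}, and let $k$ be the length of $u$.
There are finitely many possible values of $P_k$, and they are non-zero because they preserve $\cC$.
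So $\|P_k\|\ge\eta$ for some constant $\eta>0$.
By Lemma~\ref{l.mult}, every input beginning with $u$ has a response with
$\|P_{k,n}\|\le K/(\kappa\eta)$ for all $n\ge k$.
This proves (U).

Now let $K\ge1$ be a constant for (U), and fix an input.
We build a response in stages, starting from $n_0=0$.
Given $n_j$, use (U) to choose a response from time $n_j+1$ on such that
$\|P_{n_j,n}\|\le K$ for all $n\ge n_j$.
Follow it until the first time $n_{j+1}>n_j$ at which $\|P_{n_j,n_{j+1}}\|\le1$.
If there is no such time, set $n_{j+1}=\infty$ and follow it forever.

If $n_j\le m<n_{j+1}$ then $\|P_{n_j,m}\|\ge1$.
So Lemma~\ref{l.mult} gives $\|P_{m,n}\|\le K/\kappa$ for every finite $n$ with $m\le n\le n_{j+1}$.
A general $P_{m,n}$ consists of a product of this kind, followed by some complete stages
and by an initial part of one more stage.
Therefore $\|P_{m,n}\|\le K^2/\kappa$, and (T) holds.
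\end{proof}

\subsection{The One-Dimensional Case}

\begin{prop}\label{p.one}
If $\min(N,M)=1$, then \emph{(B)} implies \emph{(T)}.
\end{prop}

\begin{proof}
Suppose $N=1$.
Applying (B) to constant inputs, we see that for each $A\in\cA$ there is $\beta(A)\in\cB$
with $|A\beta(A)|\le1$.
The response $B_n=\beta(A_n)$ gives (T).

Suppose $M=1$. Then the matrices $BA$ are scalars, and for $m<n$ we have
$$
P_{m,n}=A_nB_{m+1}\prod_{m<i<n}(B_{i+1}A_i).
$$
If some $A$ satisfied $|BA|>1$ for all $B\in\cB$, then all matrices $AB$ would be non-zero,
and the constant input $A$ would violate (B).
So for each $A$ there is $\beta(A)$ with $|\beta(A)A|\le1$.
Any response with $B_{n+1}=\beta(A_n)$ for $n\ge1$ gives (T).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $2\times2$ Case}\label{s.two}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Statements}

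\begin{thm}[No uniform bound]\label{t.BU}
Let $\cA=\{E,F\}$ and $\cB=\{I,J\}$, where
$$
E=\mat1002,\qquad F=\mat0020,\qquad J=\mat1100.
$$
Then \emph{(B)} holds, but $\Phi(n)\ge2^{\lfloor\sqrt n\rfloor}$ for all $n$.
In particular, \emph{(U)} fails.
\end{thm}

\begin{thm}[No bound on the tails]\label{t.UT}
Let $\cA=\{I,C\}$ and $\cB=\{D,G,H,V\}$, where
$$
C=\mat2{-7}1{-3},\quad D=\mat100{1/2},\quad G=\mat1{1/2}01,\quad H=\mat1101,\quad V=\mat1102.
$$
Then \emph{(U)} holds, but \emph{(T)} fails.
\end{thm}

\begin{corol}\label{c.sizes}
Each of the implications \emph{(B)$\Rightarrow$(U)} and \emph{(U)$\Rightarrow$(T)}
holds for all pairs of size $(N,M)$ if and only if $\min(N,M)=1$.
Problems~1 and~2 of \cite{K26} have negative answers, even for invertible $2\times2$ matrices.
\end{corol}

In the first example, the response can annihilate the product as soon as $F$ has occurred twice.
The price is finite, but it is exponential in the distance between the two occurrences.
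In the second example, the response has to shrink one coordinate and restore it
just before the next occurrence of $C$.
Keeping that coordinate large all along is too expensive,
and failing to restore it makes the next $C$ expand a cone.

\subsection{Proof of Theorem~\ref{t.BU}}

On the canonical basis we have
\begin{equation}\label{e.basis}
Ee_1=e_1,\quad Ee_2=2e_2,\quad Fe_1=2e_2,\quad Fe_2=0,\quad Je_1=Je_2=e_1.
\end{equation}

Let us check (B).
If $F$ occurs at least twice in the input, we always respond with $I$.
Since $FE^kF=0$ for all $k\ge0$, the products are eventually zero.
Otherwise the input is eventually equal to $E$, and we always respond with $J$.
Since $EJ=J=J^2$, the products are eventually constant.

Now fix $k\ge1$.
Consider the input which equals $F$ at the times $jk+1$, $j\ge0$, and equals $E$ at all other times.
Take any response, and let $v_n=P_ne_1$.
By \eqref{e.basis}, this vector always lies on a coordinate axis.
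As long as it is not sent to zero, its norm never decreases, and it doubles at each occurrence of $F$.

If $v_{k^2}\ne0$, it follows that $\|v_{k^2}\|\ge2^k$.
Otherwise, let $t\le k^2$ be the first time with $v_t=0$.
Then $A_t=F$, and $B_tv_{t-1}$ is a non-zero multiple of $e_2$.
As $v_1=2e_2$, we have $t=jk+1$ with $j\ge1$.
The matrix $J$ sends every vector to the line $\R e_1$, which is preserved by $E$, $I$ and $J$.
So $B_{t-k+1}=\cdots=B_t=I$.
The vector $v_{t-k}$ lies in the image $\R e_2$ of $F$ and has norm at least $2$.
Therefore
$$
\|v_{t-1}\|=\|E^{k-1}v_{t-k}\|\ge2^k.
$$
In both cases, some $P_n$ with $n\le k^2$ has norm at least $2^k$.
Thus $\Phi(k^2)\ge2^k$. \qed

\subsection{Proof of Theorem~\ref{t.UT}}\label{ss.blocks}

Cut the input after each occurrence of $C$.
This divides it into \emph{blocks} $I,\ldots,I,C$,
followed by an infinite run of $I$'s if $C$ occurs only finitely often.
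If a block of length $n\ge1$ receives the responses $B_1,\ldots,B_n$,
then it contributes the factor $CB_n\cdots B_1$.

\subsubsection{The Uniform Bound}

A direct computation gives
$$
VHD=H,\qquad G^2=H,\qquad CH=\mat2{-5}1{-2},\qquad (CH)^2=-I.
$$
To a block of length $2k+1$ we respond with $k$ copies of $D$, then $H$, then $k$ copies of $V$.
For length $2k+2$ we do the same, with $G,G$ in place of $H$.
Since $V^kHD^k=H$, every block contributes $CH$.
To a final run of $I$'s we always respond with $D$.

The partial products inside a block, or inside the final run, have one of the forms
$D^i$, $GD^k$, or $V^iHD^k=HD^{k-i}$ with $i\le k$.
They all have norm at most $2$.
The powers of $CH$ have norm at most $7$.
So (U) holds with $K=14$.

\subsubsection{Responses with Bounded Tails}

\begin{lemma}\label{l.shrink}
Let $B_1,\ldots,B_n\in\cB$ satisfy $\|B_j\cdots B_{i+1}\|\le L$ for all $0\le i<j\le n$.
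Then
$$
B_n\cdots B_1=\mat1s0t,\qquad\text{with}\quad s\ge0,\quad 0<t\le\max\big(8L^2/n,\ 2^{-n/2}\big).
$$
\end{lemma}

\begin{proof}
Write $B_i\cdots B_1=\mat1{s_i}0{t_i}$, so that $s_0=0$ and $t_i>0$.
The lower right entry of $B_n\cdots B_{i+1}$ is $t_n/t_i$.
Hence $t_i\ge t_n/L$ for $0\le i<n$.
We have $s_i=s_{i-1}$ if $B_i=D$, and $s_i\ge s_{i-1}+t_{i-1}/2$ otherwise.
Let $q$ be the number of indices with $B_i\ne D$. Then
$$
L\ge s_n\ge\frac{q\,t_n}{2L},\qquad t_n\le2^{q}\,2^{-(n-q)}.
$$
Use the first inequality if $q\ge n/4$, and the second one if $q<n/4$.
\end{proof}

Consider now the input whose $j$-th block has length $j$, for every $j\ge1$.
Assume, for a contradiction, that it has a response with $\sup_{m\le n}\|P_{m,n}\|<\infty$.
A product of consecutive responses within one block equals either some $P_{m,n}$ or some $C^{-1}P_{m,n}$.
So Lemma~\ref{l.shrink} applies to all blocks, with the same $L$.
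Thus $t\le1/14$ for all blocks from some point on.

Take a vector $(x,y)$ in the cone $\{0\le y\le x\}$.
The responses to one of these late blocks send it to a vector $(x',y')$ with
$x'\ge x$ and $0\le y'\le x'/14$.
Then $C$ sends that vector to $(2x'-7y',\,x'-3y')$, and
$$
0\le x'-3y'\le x'\le\tfrac32x'\le2x'-7y'.
$$
So each late block preserves the cone and multiplies the first coordinate by at least $3/2$.
Starting from $e_1$ at the beginning of such a block, we see that the products $P_{m,n}$ are unbounded.
This contradiction shows that (T) fails. \qed

\subsection{Proof of Corollary~\ref{c.sizes}}

If $\min(N,M)=1$, the three properties are equivalent by Proposition~\ref{p.one} and Lemma~\ref{l.baire}.
If $N,M\ge2$, we add zero rows and columns to the matrices of Theorems~\ref{t.BU} and~\ref{t.UT}.
This does not change the norms of non-empty products.

The pair of Theorem~\ref{t.UT} satisfies (U), hence the hypotheses of both problems of \cite{K26}.
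It does not satisfy (T), which is the conclusion of Problem~1.
The conclusion of Problem~2 also implies (T), as one sees by discarding the prescribed initial word. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples in Higher Dimension}\label{s.higher}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{An Example without Cancellations}

The uniform bound in Theorem~\ref{t.UT} relies on the negative entries of $C$.
With two more dimensions they can be avoided.

\begin{prop}\label{p.nonneg}
There is a pair of two-element sets of non-negative invertible $4\times4$ matrices
which satisfies \emph{(U)} but not \emph{(T)}.
\end{prop}

\begin{proof}
Let $\cA=\{I,C\}$ and $\cB=\{D,V\}$, where now
\begin{align*}
C(x,y,z,w)&=\big(\tfrac12x+\tfrac12y+z,\ \tfrac12y,\ \tfrac12z,\ \tfrac12w\big),\\
D(x,y,z,w)&=\big(\tfrac12x,\ \tfrac12x+\tfrac12y,\ \tfrac12y+z,\ \tfrac12w\big),\\
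V(x,y,z,w)&=\big(\tfrac12x,\ \tfrac12x+y+\tfrac78z,\ \tfrac18z,\ 2w\big).
\end{align*}
Each of these maps is triangular for some ordering of the coordinates, with positive diagonal,
and so is invertible.
We let them act on non-negative vectors, and call $\mu=x+y+z$ the \emph{mass}.
Both $D$ and $V$ preserve the mass.
The map $C$ changes it to $\mu+(z-x)/2$, and after $C$ the coordinate $x$ carries at least half of the mass.
Blocks are defined as in \S\ref{ss.blocks}.

To a block of length $n$ we respond with $\lfloor n/2\rfloor$ copies of $D$,
then $k=\lceil n/2\rceil$ copies of $V$.
To a final run of $I$'s we always respond with $D$.
The coordinate $w$ is multiplied by at most $2$ inside a block, and by at most $1$ over a whole block.
The first block multiplies the mass by at most $3/2$.
Any other block starts with $x\ge\mu/2$.
Since $3k\ge n+1$, just before its final $C$ we have
$$
z\le8^{-k}\mu\le2^{-n-1}\mu\le x,
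$$
so the mass does not increase.
Applying this to the basis vectors, we obtain (U) with $K=2$.

Now take the input whose $j$-th block has length $j$,
and assume that it has a response with $\sup_{m\le n}\|P_{m,n}\|<\infty$.
Looking at the coordinate $w$, we find $r$ such that no block receives more than $r$ consecutive $V$'s.
Consider a block of length $n\ge3r+3$.
The last $D$ in its response comes at position $n-r$ or later, so it is not the first move.
Just before it we thus have $x\le\mu/2$, and just after it we have $z\ge\mu/4$.
Consequently, just before the final $C$,
$$
z-x\ge\big(\tfrac14\,8^{-r}-2^{-n}\big)\mu\ge8^{-r-1}\mu.
$$
Each such block therefore multiplies the mass by at least $1+\frac12\,8^{-r-1}$.
This contradicts the assumed bound.
\end{proof}

\subsection{An Example of Almost Exponential Growth}

\begin{prop}\label{p.growth}
There is a pair of two-element sets of integer matrices, with $N=5$ and $M=10$,
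which satisfies \emph{(B)} and for which
$$
\log_2\Phi\big((i+1)2^i\big)\ge2^i\qquad\text{for all }i\ge0.
$$
In particular, $\log\Phi(n)\ge cn/\log n$ for some $c>0$ and all large $n$.
\end{prop}

We use rank-one matrices to start a computation and to test its outcome for zero.
This device is familiar from the mortality problem for matrices \cite{P}.

\begin{proof}
For $v=(z,p,q,r,s)\in\R^5$, let $\ell(v)=z+p+r$, and define
\begin{alignat*}{2}
T_{00}v&=(z,2p,q,r,s),&\qquad T_{01}v&=\ell(v)\,(1,0,0,0,0),\\
T_{10}v&=2\,(z,0,0,r-s+p,s+q),&\qquad T_{11}v&=2\ell(v)\,(0,1,1,0,0).
\end{alignat*}
Let $\cA$ consist of $A^{(0)}=(I\ \ 0)$ and $A^{(1)}=(0\ \ I)$, and let $\cB$ consist of
$$
B^{(\beta)}=\begin{pmatrix}T_{0\beta}\\T_{1\beta}\end{pmatrix},\qquad\beta=0,1.
$$
Then $A^{(\alpha)}B^{(\beta)}=T_{\alpha\beta}$.
We regard inputs and responses as binary sequences.

Let us check (B).
If the input has finitely many $1$'s, we always respond with $1$.
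As $T_{01}$ is idempotent, the products are eventually constant.
Otherwise we respond with $1$ to the first $1$ of the input, and then with $0$ until further notice.
Suppose that the first two $1$'s are separated by $i$ zeros.
After the second $1$, the image of the product lies in the line spanned by $(0,0,0,2^i,1)$.
Now $T_{00}$ fixes $(0,0,0,j,1)$, while $T_{10}$ sends it to $2(0,0,0,j-1,1)$.
So after $2^i$ further $1$'s, the image lies in the kernel of $\ell$.
Responding with $1$ at the next step makes the product zero.

For the lower bound, take an input that begins with $2^i$ copies of the word $10^i$, and take any response.
Let $n\le(i+1)2^i$, and let $k\le2^i$ be the number of $1$'s in the input up to time $n$.
We claim that $P_ne_1$ is a positive multiple of one of the following vectors:
\begin{itemize}
\item $(1,0,0,0,0)$;
\item $(0,2^j,1,0,0)$, where $j$ is the number of zeros read since the last $1$;
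\item $(0,0,0,j,1)$, where $j>2^i-k$.
\end{itemize}
We argue by induction on $n$.
The form $\ell$ is positive on these vectors, so $T_{01}$ and $T_{11}$ lead to the first and second types, respectively.
The map $T_{00}$ preserves each type.
The map $T_{10}$ preserves the first and third types, since it lowers $j$ by one as $k$ goes up by one.
When it is applied to the second type we have $j=i$, and the result is a positive multiple of $(0,0,0,2^i,1)$.
This proves the claim.

In particular, $P_ne_1\ne0$.
The entries of $T_{10}$ and $T_{11}$ are even, so $P_ne_1$ is an integer vector divisible by $2^k$.
Taking $n=(i+1)2^i$ gives the first estimate.
The second follows because $\Phi$ is non-decreasing.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Questions}\label{s.questions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The table below records which implications hold throughout each class of pairs.

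\begin{center}
{\footnotesize
\begin{tabular}{|l|l|l|}
\hline
\emph{Class} & (B)$\Rightarrow$(U) & (U)$\Rightarrow$(T)\\
\hline
$\min(N,M)=1$ & yes (Prop.~\ref{p.one}) & yes (Prop.~\ref{p.one})\\
pairs with a multicone & yes (Thm.~\ref{t.multicone}) & yes (Thm.~\ref{t.multicone})\\
invertible & yes \cite{K20} & no (Thm.~\ref{t.UT})\\
non-negative, no zero rows & yes \cite{K20} & no (Prop.~\ref{p.nonneg})\\
non-negative & no (Thm.~\ref{t.BU}) & no (Prop.~\ref{p.nonneg})\\
\hline
\end{tabular}}
\end{center}

The examples of Section~\ref{s.two} have the least possible size.
We do not know whether the same is true of Proposition~\ref{p.nonneg}.

\begin{question}
Does (U) imply (T) for non-negative $2\times2$ or $3\times3$ matrices without zero rows?
\end{question}

The example of Proposition~\ref{p.growth} uses a subtraction.

\begin{question}
If a pair of sets of non-negative matrices satisfies (B),
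is there $\theta<1$ such that $\log\Phi(n)=O(n^\theta)$?
\end{question}

Finally, the responses in our examples are chosen with knowledge of the future of the input.

\begin{question}
Suppose that the bounded responses in (B) are given by a rule in which $B_n$ depends only on $A_1,\ldots,A_n$.
Does (U) follow?
\end{question}

\end{document}
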